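# The scattering cross section determines the scatterer up to translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modulus of the far-field pattern for plane waves is unchanged when the scatterer is translated. We prove, for large classes of scatterers, that this is the only ambiguity. No reference object and no superposition of incident waves is used.

One arbitrary frequency suffices for every sound-soft obstacle in the plane bounded by an analytic Jordan curve, and for every analytic ovaloid in space. For any connected analytic surface in space, one frequency suffices unless it lies in a discrete set, where at most a point reflection remains undecided. A band of frequencies determines every $C^2$ sound-soft obstacle in space, every real refractive index with contrast of nonzero mean, and every real compactly supported potential with finite nonzero scattering length.

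## 1. Introduction

An *obstacle* is a nonempty bounded open set $D\subset\mathbb R^n$, $n=2,3$, with $C^2$ boundary and connected exterior. All obstacles are sound-soft. Let $f_D(\theta,\omega;k)$ be the far-field pattern in direction $\theta$ produced by the plane wave $e^{ik\omega\cdot x}$. An intensity measurement gives only the differential cross section $|f_D|^2$. Since
$$f_{D+a}(\theta,\omega;k)=e^{ika\cdot(\omega-\theta)}f_D(\theta,\omega;k),\tag{1}$$
these data cannot locate $D$. The basic question, which goes back at least to Kress and Rundell [KR], is whether they determine everything else.

### Previous results

For these data, uniqueness has been known in special situations.

- Majda [Maj] recovers smooth strictly convex obstacles from the limit $k\to\infty$.
- Liu and Zhang [LZ] determine a small ball among balls.
- Newton [Ne] and Martin [Mar] use unitarity to recover the phase of a rotation-invariant amplitude, up to $f\mapsto-\bar f$, under a smallness condition. Non-central potentials were studied in the same spirit in [Ge].
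- Nicoleau [Ni] recovers certain radial potentials from the semiclassical limit of the cross section.

The known general uniqueness theorems change the experiment so that the data contain interference terms. Xu, Zhang and Zhang [XZZ1] superpose two plane waves. Zhang and Guo [ZG] add a known reference ball and superpose a plane wave with point sources. The paper [XZZ2] combines a reference ball with pairs of plane waves. Known auxiliary scatterers are also used in [No2, JLZ].

I know of no earlier uniqueness theorem for the unmodified data that covers nonconvex smooth obstacles, or general analytic convex obstacles at one frequency.

### New results

Below, $|f_1|=|f_2|$ means equality for all $\theta,\omega\in S^{n-1}$. By analyticity, equality on a nonempty open set of pairs is enough.

**Theorem 1 (one arbitrary frequency).** *Let $k>0$, and suppose that $|f_{D_1}|=|f_{D_2}|$ at this $k$.*

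*(a) If $n=2$ and both boundaries are connected and real analytic, then $D_2$ is a translate of $D_1$.*

*(b) If $n=3$, $D_1$ is convex with analytic boundary of positive Gauss curvature, and $D_2$ is any $C^\infty$ obstacle, then $D_2$ is a translate of $D_1$.*

*(c) If $n=3$ and both boundaries are connected and real analytic, then $D_2$ is a translate of $D_1$ or of $-D_1$. It is a translate of $D_1$ unless $k$ belongs to a set that depends only on $D_1$ and has finitely many points in each bounded interval.*

Parts (a) and (c) assume no convexity or star-shapedness, and no bound on size or genus.

**Theorem 2 (arbitrary obstacles).** *Two obstacles $D_1,D_2\subset\mathbb R^3$, possibly disconnected, are translates of each other in either of the following cases.*

*(a) $|f_{D_1}|=|f_{D_2}|$ for all $k$ in a bounded infinite set.*

*(b) $|f_{D_1}|=|f_{D_2}|$ at one $k$ with $k\operatorname{diam}D_j\le\varepsilon_0$ for $j=1,2$, where $\varepsilon_0>0$ is an absolute constant. For $C^\infty$ obstacles the size condition is needed only for $j=1$.*

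Now consider $(-\Delta+V-k^2)u=0$ in $\mathbb R^3$, with $V$ real, bounded and compactly supported. A medium of refractive index $1+m$ corresponds to $V=-k^2m$. Let $R_0(k)$ be the operator with kernel $e^{ik|x-y|}/4\pi|x-y|$ on $L^2(\Omega)$, where $\Omega$ is a ball containing the supports.

We say that $V$ has *finite nonzero scattering length* if $1+VR_0(0)$ is invertible and $\int(1+VR_0(0))^{-1}V\,dx\ne0$. This holds for every nonzero $V\ge0$, and for an open dense set of real $V\in L^\infty(\Omega)$.

**Theorem 3 (media and potentials).** *Suppose that $|f_1|=|f_2|$ for all $k$ in an interval.*

*(a) If $f_1,f_2$ come from real, bounded, compactly supported contrasts $m_1,m_2$, and $\int m_1\ne0$, then $m_2$ is a translate of $m_1$.*

*(b) If they come from real, bounded, compactly supported potentials $V_1,V_2$, and $V_1$ has finite nonzero scattering length, then $V_2$ is a translate of $V_1$.*

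I do not settle the case of non-analytic obstacles at one large frequency, nor whether the exceptional set in Theorem 1(c) can be nonempty. Absorbing scatterers and other boundary conditions are not treated.

### Method

We continue the cross section to complex directions. There it behaves like high-frequency data, although $k$ is fixed. Its asymptotics give the unordered pair of second fundamental forms at opposite support points (§§3–4). Probing a support function with complex exponentials is the idea of Ikehata's enclosure method [Ik]. Unordered pairs of opposite curvatures also occur in the covariogram problem [BSV, Bi].

No term of this expansion distinguishes $D$ from $-D$. For that we use unitarity. If the two cross sections agreed, there would be more almost orthogonal far-field patterns than their smoothness allows (§5).

Theorems 2 and 3 combine a Newton–Martin type argument, without symmetry assumptions, with complex analysis (§§6, 8).

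## 2. Complex directions

Spheres carry their probability measure, and inner products are linear in the first entry. The dot product is bilinear. Put
$$\Sigma=\{q\in\mathbb C^n:q\cdot q=k^2\},\qquad e_q(x)=e^{iq\cdot x}.$$
The complex manifold $\Sigma$ is connected. A holomorphic function on it that vanishes on $kS^{n-1}$ vanishes identically.

Let $u_q=e_q+u_q^s$ be the total field, $N$ the outward normal, and $\varphi_q=\partial_Nu_q$ on $\partial D$. Let $\Phi$ be the outgoing fundamental solution and $\mathcal S$ its single-layer operator on $\partial D$. Green's formula gives $u_q^s=-\int\Phi(\cdot,y)\varphi_q(y)\,dS$, so $\mathcal S\varphi_q=e_q$. Define
$$B(p,q)=\int_{\partial D}\varphi_q\,\overline{e_p}\,dS,\qquad v_q(\theta)=B(k\theta,q).$$
The function $B$ is antiholomorphic in $p$ and holomorphic in $q$, and $\|\varphi_q\|_{L^2}\le Ce^{C|q|}$.

Up to a constant factor, which is $-1/4\pi$ for $n=3$, the function $v_q$ is the far-field pattern of $u_q^s$. We have
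$$v_q\ne0\quad\text{in }L^2(S^{n-1})\quad\text{for every }q\in\Sigma.\tag{2}$$
Otherwise Rellich's lemma would give $u^s_q=0$, and hence $e_q=0$ on $\partial D$.

Recall that $\operatorname{Im}\Phi(x,y)=c_n\int e^{ik\theta\cdot(x-y)}d\theta$, with $c_2=1/4$ and $c_3=k/4\pi$. Substituting $e_p=\mathcal S\varphi_p$ and $e_q=\mathcal S\varphi_q$ gives the unitarity relation
$$\overline{B(q,p)}-B(p,q)=2ic_n\langle v_q,v_p\rangle.\tag{3}$$

The function $B(p,q)\overline{B(\bar p,\bar q)}$ is the analytic continuation of $|B|^2$ from the real points. Taking $p=q$, we see that
$$|f_D|\ \text{ determines }\ |B(q,q)|\,|B(\bar q,\bar q)|\ \text{ for all }q\in\Sigma.\tag{4}$$

## 3. Asymptotics on the diagonal

Let $\partial D$ be $C^\infty$, and let $h(\xi)=\sup_{x\in D}x\cdot\xi$ be the support function. Call $\nu\in S^{n-1}$ *regular* if $x\cdot\nu$ has a unique maximum point on $\partial D$ and the second fundamental form $L=L(\nu)$ there is positive definite.

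By Sard's theorem and the almost everywhere differentiability of $h$, almost every direction is regular. The regular directions form an open set on which $h$ is smooth. At such a direction, $\nabla h(\nu)$ is the support point and $\nabla^2h(\nu)|_{\nu^\perp}=L^{-1}$.

**Proposition 4.** *Let $\nu$ be regular, let $\eta\perp\nu$ be a unit vector, and put $q=\tau\eta-i\sigma\nu$ with $\tau=\sqrt{\sigma^2+k^2}$. Let $\sigma\to\infty$. If $n=2$, then*
$$B(q,q)=2\sqrt{\pi\sigma/L}\;e^{2\sigma h(\nu)}(1+o(1)).$$
*If $n=3$, put $\eta'=\nu\times\eta$. Then*
$$\log|B(q,q)|=2\sigma h(\nu)+\log\frac{2\pi}{\sqrt{\det L}}+\frac{c+\frac12L(\eta',\eta')}{\sigma}+\frac{Q(\eta')-\frac{11}{8}L(\eta',\eta')^2}{\sigma^2}+o(\sigma^{-2}),\tag{5}$$
*where the number $c$ and the quadratic form $Q$ do not depend on $\eta$.*

*Proof.* **Localization.** Translate the support point to $0$, so that $h(\nu)=0$. Near $0$, write $\partial D$ as the graph of a function $g(y)$, $y\in\nu^\perp$, with $g(y)=-\frac12y\cdot Ly+O(|y|^3)$. Take $\eta$ as the first coordinate direction and, if $n=3$, $\eta'$ as the second. On the graph, $e_q=e^{i\tau y_1}e^{\sigma g}$.

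On $\partial D$, the function $e_q$ and its derivatives are exponentially small away from $0$. Integration by parts in $y_1$ shows that, for each $M$, $e_q=O(\sigma^{-M})$ in a sufficiently negative Sobolev norm. Well-posedness of the exterior problem shows that $\|\varphi_q\|_{L^2}$ grows at most polynomially in $\sigma$.

The operator $\mathcal S$ is a classical elliptic pseudodifferential operator of order $-1$. Up to $O(\sigma^{-\infty})$, we may therefore replace $\varphi_q$ in $B(q,q)$ by a parametrix applied to $e_q$. Absorb the surface element into the density. Let $s$ be the Weyl symbol of $\mathcal S$ in the coordinates $y$, and $b$ that of its parametrix. With a real cutoff $\chi$ equal to $1$ near $0$, and $a=\chi e^{\sigma g}$, we get
$$B(q,q)=\|a\|^2\;\mathbb E\,b(y,\tau\eta+\zeta)+O(\sigma^{-\infty}).\tag{6}$$
Here $\mathbb E$ denotes integration in $(y,\zeta)$ against the Wigner function of $a/\|a\|$.

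This Wigner function is even in $\zeta$, because $a$ is real. In the variables $Y=\sqrt\sigma\,y$ and $Z=\zeta/\sqrt\sigma$, it converges in Schwartz space to
$$\pi^{1-n}\exp(-Y\cdot LY-Z\cdot L^{-1}Z).$$
So we may Taylor expand $b$, counting $y$ as $O(\sigma^{-1/2})$ and $\zeta$ as $O(\sigma^{1/2})$. In the limit,
$$\sqrt\sigma\,\nabla g\ \text{ and }\ \zeta/\sqrt\sigma\ \text{ are independent centered Gaussians with covariance }L/2.\tag{7}$$

For $n=2$, the principal part of $b$ is $2|\zeta|$, and $\|a\|^2\sim\sqrt{\pi/(\sigma L)}$. This proves the first claim. From now on let $n=3$.

**The symbols.** Modulo smoothing terms, $s(y,\cdot)$ is the Fourier transform in $z$, near $z=0$, of $\cos(kr)/4\pi r$, where
$$r^2=|z|^2+\big(g(y+z/2)-g(y-z/2)\big)^2=|z|^2+(\nabla g\cdot z)^2+O(|z|^4).$$
At $y=0$ we have $r^2=|z|^2+O(|z|^6)$. Hence the homogeneous terms of $s$ satisfy
$$s_{-1}=\tfrac12\big(|\zeta|^2+(\nabla g\wedge\zeta)^2\big)^{-1/2},\qquad s_{-2}=0,\qquad s_{-3}(0,\zeta)=\frac{k^2}{4|\zeta|^3}.$$
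The Weyl composition formula gives $b_1=1/s_{-1}$, $b_0=0$, and
$$b_{-1}s_{-1}+b_1s_{-3}=\frac18\sum_{i,j}\Big(\partial^2_{y_iy_j}b_1\,\partial^2_{\zeta_i\zeta_j}s_{-1}-2\,\partial^2_{y_i\zeta_j}b_1\,\partial^2_{\zeta_iy_j}s_{-1}+\partial^2_{\zeta_i\zeta_j}b_1\,\partial^2_{y_iy_j}s_{-1}\Big).$$
At $(y,\zeta)=(0,\eta)$ the mixed derivatives vanish, and
$$\partial^2_{y_iy_j}b_1=2L_{2i}L_{2j},\qquad\partial^2_{y_iy_j}s_{-1}=-\tfrac12L_{2i}L_{2j},$$
$$\partial_\zeta^2b_1=\operatorname{diag}(0,2),\qquad\partial^2_\zeta s_{-1}=\operatorname{diag}(1,-\tfrac12).$$
Therefore
$$b_{-1}(0,\eta)=\tfrac12(L_{12}^2-L_{22}^2)-k^2.\tag{8}$$

**The expectation.** Write $g_j=\partial_jg$. Up to terms odd in $\zeta$ and an error $O(\sigma^{-3/2})$, the function $b_1(y,\tau\eta+\zeta)$ equals
$$2\tau+\Big[\frac{\zeta_2^2}{\tau}+\tau g_2^2\Big]+\Big[\frac{\zeta_1^2\zeta_2^2}{\tau^3}+\frac{g_1^2\zeta_2^2}{\tau}-\frac\tau4\Big(\frac{\zeta_2^2}{\tau^2}+g_2^2\Big)^2\Big].$$

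We have $\mathbb E\zeta_2^2=\|\partial_2a\|^2/\|a\|^2=\sigma^2\mathbb Eg_2^2+O(\sigma^{-\infty})$, and $\mathbb Eg_2^2$ is a quadratic form in $\eta'$. By Laplace's method, the first bracket has expectation
$$L_{22}+\sigma^{-1}Q_1(\eta')+O(\sigma^{-2})$$
for some quadratic form $Q_1$.

By (7), $\sigma$ times the expectation of the second bracket tends to
$$\tfrac14(L_{11}L_{22}+2L_{12}^2)+\tfrac14L_{11}L_{22}-\tfrac12L_{22}^2.$$
Adding (8) and $2\tau=2\sigma+k^2/\sigma+O(\sigma^{-3})$, we obtain
$$\mathbb Eb=2\sigma+L_{22}+\sigma^{-1}\big(Q_1+\tfrac12L_{11}L_{22}+L_{12}^2-L_{22}^2\big)+o(\sigma^{-1}).$$

Now $L_{11}L_{22}=(\operatorname{tr}L)L_{22}-L_{22}^2$ and $L_{12}^2=(L^2)_{22}-L_{22}^2$. Thus, for another quadratic form $Q_2$,
$$\mathbb Eb=2\sigma\Big(1+\frac{L_{22}}{2\sigma}+\frac{Q_2(\eta')-\frac54L_{22}^2}{\sigma^2}+o(\sigma^{-2})\Big).$$
Finally,
$$\|a\|^2=\frac{\pi}{\sigma\sqrt{\det L}}\big(1+c\,\sigma^{-1}+c'\sigma^{-2}+O(\sigma^{-3})\big),$$
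with coefficients independent of $\eta$. Take logarithms in (6). Constants can be absorbed in $Q$ because $|\eta'|=1$, and $\frac54+\frac18=\frac{11}8$. ∎

## 4. The shape up to reflection

Put $h^\pm(\xi)=h(\xi)\pm h(-\xi)$. If $\nu$ and $-\nu$ are regular, regard $L_\pm=L(\pm\nu)$ as positive operators on $\nu^\perp$. Then
$$\nabla^2h^\pm(\nu)|_{\nu^\perp}=L_+^{-1}\pm L_-^{-1}.$$

**Proposition 5.** *Let $D_1,D_2$ be $C^\infty$ obstacles with $|f_{D_1}|=|f_{D_2}|$ at one $k$. Then $h_1^+=h_2^+$. If $\pm\nu$ are regular for both obstacles, their unordered pairs $\{L_+,L_-\}$ agree. In particular,*
$$\nabla^2h_2^-(\nu)=\pm\nabla^2h_1^-(\nu).\tag{9}$$

*Proof.* Conjugating $q$ replaces $\nu$ by $-\nu$. By (4) and Proposition 4, the data determine $h^+$ on a dense set, hence everywhere. They therefore determine $W=L_+^{-1}+L_-^{-1}$. The next term determines $\det L_+\det L_-$. For $n=2$ this finishes the proof.

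Let $n=3$, let $\phi$ be the polar angle of $\eta'$, and write
$$L_\pm(\eta',\eta')=H_\pm+\operatorname{Re}(z_\pm e^{2i\phi}).$$
The number $z_\pm$ encodes the trace-free part of $L_\pm$. Add the expansions (5) for $\nu$ and $-\nu$. The second Fourier coefficient of the $\sigma^{-1}$ term gives $z_++z_-$. The fourth Fourier coefficient of the $\sigma^{-2}$ term gives $z_+^2+z_-^2$, since $Q$ does not contribute to it. Hence the unordered pair $\{z_+,z_-\}$ is determined.

The positive matrix $T=L_++L_-=L_+WL_-$ now has known trace-free part and known determinant. So $T$ is determined. With $X=L_+-L_-$, we have
$$4W^{-1}=(T+X)T^{-1}(T-X)=T-XT^{-1}X,$$
so $XT^{-1}X$ is determined too.

Relabel the pair of the second obstacle, if necessary, so that the trace-free parts agree in order. Then $X_2=X_1+2tI$ for some real $t$. The equality $X_1T^{-1}X_1=X_2T^{-1}X_2$ becomes
$$t\big[(X_1+tI)T^{-1}+T^{-1}(X_1+tI)\big]=0.$$
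Since $T>0$, either $t=0$ or $X_1=-tI$. Thus $X_2=X_1$ or $X_2=-X_1$. ∎

We shall use the following observation twice.

> **(A)** If two obstacles have connected analytic boundaries, and $\nabla^2h_1=\nabla^2h_2$ on a nonempty open set of common regular directions, then they are translates.

Indeed, $\nabla h_2-\nabla h_1$ is locally constant there. After a translation, the two boundaries share an open piece. The set where their germs agree is open and, by analyticity, closed. So the boundaries coincide.

**Corollary 6.** *Under the hypotheses of any part of Theorem 1, $D_2$ is a translate of $D_1$ or of $-D_1$.*

*Proof.* In cases (a) and (c), one of the two signs in (9) holds on a nonempty open set. Reflection preserves $h^+$ and changes the sign of $h^-$. So (A) applies to $D_2$ and one of $\pm D_1$.

In case (b), the sum $h_2(\xi)+h_2(-\xi)=h_1^+(\xi)$ of two convex functions is smooth away from $0$. Hence $h_2$ is $C^1$ there, and all support points of $D_2$ are unique. In directions with $\pm\nu$ regular, $L^{-1}\le\nabla^2h_1^+\le C$. By continuity, $L\ge C^{-1}$ at every support point. Thus every direction is regular, and $h_2$ is smooth. The whole boundary of the convex hull lies in $\partial D_2$. Since the exterior is connected, $D_2$ is convex.

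Let $U_\pm\subset S^2$ be the closed sets where $\nabla^2h_2^-\mp\nabla^2h_1^-$ vanishes to infinite order. By (9), their union is dense, so they cover $S^2$. If they meet, the analytic function $\nabla^2h_1^-$ vanishes identically, and so does $\nabla^2h_2^-$. If they do not meet, one of them is all of $S^2$. In both cases (9) holds with a single sign, and the claim follows. ∎

## 5. Excluding the reflection

**Proposition 7.** *Let $\partial D$ be analytic, and suppose that $|f_D|=|f_{-D}|$ at some $k>0$. If $\pm\nu$ are regular, then $\nabla^2h^-(\nu)$ is not definite on $\nu^\perp$.*

We first estimate $B$ near the diagonal. Fix a regular $\nu$ and a unit vector $\eta\perp\nu$. Put $\zeta_0=\eta-i\nu$ and
$$\Omega_{\sigma,\delta}=\{q\in\Sigma:|q-\sigma\zeta_0|<\delta\sigma\}.$$
The support function extends holomorphically to a complex conic neighborhood of $\nu$, as the critical value of $x\mapsto\xi\cdot x$ on the complexified boundary.

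**Lemma 8.** *For small $\delta$ and large $\sigma$, uniformly in $p,q\in\Omega_{\sigma,\delta}$,*
$$|B(p,q)|\asymp\sigma^{(3-n)/2}\exp\operatorname{Re}h\big(i(q-\bar p)\big).$$

*Proof.* Both sides transform in the same way under translations, so put the support point at $0$. Write $q=\sigma\zeta$. Since $\zeta_0\cdot\nu\ne0$, the Cauchy–Kovalevskaya theorem gives a holomorphic function $\psi(x,\zeta)$ near $(0,\zeta_0)$ with
$$\nabla\psi\cdot\nabla\psi=\zeta\cdot\zeta,\qquad\text{and}\qquad\psi=\zeta\cdot x,\quad\partial_N\psi=-\zeta\cdot N\quad\text{on }\partial D.$$
For $\zeta=\zeta_0$ we have $\operatorname{Im}\psi=-\nu\cdot x$ on $\partial D$, and $\partial_N\operatorname{Im}\psi(0)=1$. Hence, outside $D$ and near $0$,
$$\operatorname{Im}\psi\ge c|x|^2-C\delta\qquad(|\zeta-\zeta_0|<\delta).$$

Solve the transport equations
$$i(2\nabla\psi\cdot\nabla+\Delta\psi)a_j=-\Delta a_{j-1},\qquad a_{-1}=0,$$
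with $a_0=1$ and $a_j=0$ for $j\ge1$ on $\partial D$. The analytic WKB theorem for a noncharacteristic initial surface [Sj, Theorem 9.3] says that $|a_j|\le C^{j+1}j^j$ on a fixed complex neighborhood of $(0,\zeta_0)$.

For small fixed $\epsilon$, the amplitude $a=\sum_{j\le\epsilon\sigma}a_j\sigma^{-j}$ is therefore holomorphic and uniformly bounded, and
$$(\Delta+k^2)(ae^{i\sigma\psi})=O(e^{-c\sigma})\,e^{i\sigma\psi}.$$
Fix a cutoff $\chi$ with small support, equal to $1$ near $0$. The outgoing function $u_q^s+\chi ae^{i\sigma\psi}$ solves an exterior Dirichlet problem whose source and boundary data are $O(e^{-c'\sigma})$ in each fixed Sobolev norm. Here $c'>0$ is independent of $\delta$, once $\delta$ is small.

The frequency $k$ is fixed, so well-posedness gives
$$\varphi_q=\chi\,e_q\,(2i\sigma\,\zeta\cdot N-\partial_Na)+O(e^{-c'\sigma}).$$
After shrinking $\delta$, it follows that
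$$B(p,q)=\sigma\int_{\partial D}\chi\,e^{i(q-\bar p)\cdot x}\,(2i\zeta\cdot N-\sigma^{-1}\partial_Na)\,dS+O(e^{-c'\sigma/2}).$$

The vector $i(q-\bar p)/\sigma$ is within $2\delta$ of $2\nu$. So the phase has a nondegenerate complex critical point at distance $O(\delta)$ from $0$. The amplitude is holomorphic and bounded on a fixed neighborhood of that point, and its value there is $2+O(\delta)+O(1/\sigma)$.

Shift the contour through the critical point and apply the saddle-point method. The main term has the stated size. That size is at least $e^{-C\delta\sigma}$, so it dominates the errors when $\delta$ is small. ∎

*Proof of Proposition 7.* Suppose that the Hessian is definite. Replacing $\nu$ by $-\nu$ if necessary, assume it is positive definite. Primes on $B$ and $v$ refer to $-D$.

**Step 1: an exact identity.** For real $p,q$, reciprocity gives $B'(p,q)=B(-p,-q)=B(q,p)$. Equality of the cross sections therefore reads
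$$B(p,q)\overline{B'(q,p)}=B'(p,q)\overline{B(q,p)}.$$
This identity continues analytically to $\Sigma\times\Sigma$. Substituting (3) gives
$$B'(p,q)\,\langle v_q,v_p\rangle=B(p,q)\,\langle v'_q,v'_p\rangle.\tag{10}$$

**Step 2: almost orthogonality.** Let $\hat v_q=v_q/\|v_q\|$, which is defined by (2). Apply (10) at $(p,q)$, $(p,p)$ and $(q,q)$. Use Cauchy–Schwarz for $v'$, and Lemma 8 for $D$ and for $-D$. For $p,q\in\Omega_{\sigma,\delta}$ we get $|\langle\hat v_q,\hat v_p\rangle|\le Ce^{E}$, where
$$E=\operatorname{Re}h^-(i(q-\bar p))-\tfrac12h^-(i(q-\bar q))-\tfrac12h^-(i(p-\bar p)).$$
Expand about the real point $\xi=-\operatorname{Im}(p+q)=2\sigma\nu+O(\delta\sigma)$. Since $h^-$ is homogeneous of degree one,
$$E=-\tfrac12\nabla^2h^-(\xi)\big(q-p,\overline{q-p}\big)+O(|q-p|^3/\sigma^2).$$

From $(q-p)\cdot(q+p)=0$ we get
$$|(q-p)\cdot\nu|\le|(q-p)\cdot\eta|+\delta|q-p|.$$
So the projection of $q-p$ to the complexification of $\nu^\perp$ has length comparable to $|q-p|$. For small $\delta$, which we now fix, we conclude that
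$$|\langle\hat v_q,\hat v_p\rangle|\le Ce^{-c|q-p|^2/\sigma}\qquad(p,q\in\Omega_{\sigma,\delta}).\tag{11}$$

The set $\sigma^{-1}\Omega_{\sigma,\delta/2}$ converges to a smooth piece of the cone $\zeta\cdot\zeta=0$, of real dimension $2(n-1)$. For fixed $\Lambda$, we can therefore choose $J\asymp\sigma^{n-1}$ points $q_j\in\Omega_{\sigma,\delta/2}$ at mutual distances at least $\Lambda\sqrt\sigma$.

For all rotations $R$ in a fixed neighborhood $U$ of the identity, the points $Rq_j$ lie in $\Omega_{\sigma,\delta}$. Choose $\Lambda$ large, independently of $\sigma$. By (11), the off-diagonal absolute row sums of the Gram matrix of the $\hat v_{Rq_j}$ are at most $1/2$. Thus this Gram matrix is $\ge\frac12I$ for every $R\in U$.

**Step 3: many of the norms are not too small.** For $t\in\mathbb C$, put $q(t)=k(\eta\cos t+\nu\sin t)$ and
$$M(t)=\int_{SO(n)}\log\|v_{Rq(t)}\|\,dR.$$
This function is continuous and subharmonic, and depends only on $\operatorname{Im}t$. It is therefore convex in $\operatorname{Im}t$, so $M(t)\ge-C(1+|\operatorname{Im}t|)$.

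Each $q_j$ is a rotation of some $q(t)$ with $|\operatorname{Im}t|=O(\log\sigma)$. Also $\log\|v_{Rq_j}\|\le C\sigma$. It follows that
$$\int_{SO(n)}\big|\log\|v_{Rq_j}\|\big|\,dR\le C\sigma.$$
Sum over $j$, average over $U$, and apply Markov's inequality. We find $R\in U$ such that
$$\|v_{Rq_j}\|\ge e^{-C_1\sigma}\tag{12}$$
for at least $J/2$ indices $j$. The constant $C_1$ is independent of $\sigma$.

**Step 4: counting dimensions.** Let $\Pi$ be the orthogonal projection onto polynomials of degree less than $\ell$ on $S^{n-1}$. Its rank is $O(\ell^{n-1})$. Expanding $e^{-ik\theta\cdot x}$ in the definition of $v_q$ gives
$$\|(1-\Pi)v_{Rq_j}\|\le e^{C\sigma}C^\ell/\ell!\,.$$
Take $\ell=\lfloor\sigma/\sqrt{\log\sigma}\rfloor$, so that $\log\ell!\sim\sigma\sqrt{\log\sigma}$. For the indices in (12) and large $\sigma$, we get $\|(1-\Pi)\hat v_{Rq_j}\|\le e^{-\sigma}$.

By Step 2, the corresponding vectors $\Pi\hat v_{Rq_j}$ are linearly independent. Hence $J/2\le C\ell^{n-1}=o(\sigma^{n-1})$, which contradicts $J\asymp\sigma^{n-1}$. ∎

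## 6. Low frequencies and the proof of Theorem 2

Let $n=3$. For real directions, (3) reads
$$f(\theta,\omega)-\overline{f(\omega,\theta)}=2ik\int\overline{f(\eta,\theta)}f(\eta,\omega)\,d\eta.\tag{13}$$
The same relation holds for real potentials and media. It is preserved by $f\mapsto-\bar f$, and by multiplication by $e^{i(G(\theta)-G(\omega))}$ for any real function $G$.

**Lemma 9.** *There is an absolute constant $\varepsilon>0$ with the following property. Let $f_1,f_2$ be continuous solutions of (13) with $|f_1|=|f_2|$. Suppose that $|f_j/a-1|\le\varepsilon$ and $k|a|\le\varepsilon$ for some real constant $a\ne0$. Then*
$$f_2(\theta,\omega)=e^{i(G(\theta)-G(\omega))}f_1(\theta,\omega)\tag{14}$$
*for a continuous real function $G$.*

*Proof.* Write $f_2=e^{i\rho}f_1$ with $\rho$ real and $O(\varepsilon)$. Split $\rho=\alpha+\beta$ into its antisymmetric part $\alpha$ and its symmetric part $\beta$. Put $G(\theta)=\int\alpha(\theta,\eta)\,d\eta$. After dividing $f_2$ by the factor in (14), we may assume that $\alpha$ has mean zero in each variable. We must show that $\rho=0$.

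Put $F=f_1/a$ and $t=ka$. Multiply (13) for $f_2$ by $e^{-i\alpha(\theta,\omega)}$, and subtract (13) for $f_1$. This gives
$$(e^{i\beta}-1)F(\theta,\omega)-(e^{-i\beta}-1)\overline{F(\omega,\theta)}=2it\int(e^{i\Gamma}-1)\overline{F(\eta,\theta)}F(\eta,\omega)\,d\eta,$$
where $\Gamma=\rho(\eta,\omega)-\rho(\eta,\theta)-\alpha(\theta,\omega)$.

The left side is $2i\beta(1+O(\varepsilon))$. The integrand is $i\Gamma(1+O(\varepsilon))$, and $\int\Gamma\,d\eta=-\alpha+O(\|\beta\|_\infty)$. Since $|t|\le\varepsilon$, we obtain
$$|\beta+it\alpha|\le C\varepsilon\big(\|\beta\|_\infty+|t|\,\|\alpha\|_\infty\big).$$
Both $\beta$ and $t\alpha$ are real. If $2C\varepsilon<1$, both vanish. ∎

Unitarity says nothing more about $G$. Analyticity forces it to be affine. Let $\Sigma_1=\{\omega\in\mathbb C^3:\omega\cdot\omega=1\}$.

**Lemma 10.** *Suppose that (14) holds and that $f_1$ has no zeros on $S^2\times S^2$. Suppose that, for each real $\theta$, the functions $f_j(\theta,\cdot)$ extend holomorphically to $\Sigma_1$ with a bound $Ce^{C|\omega|}$. Suppose also that the analytic sets*
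$$\mathcal N_j=\{\omega\in\Sigma_1:f_j(\theta,\omega)=0\text{ for all }\theta\in S^2\}$$
*are discrete. Then $G(\omega)=c+b\cdot\omega$ for some $c\in\mathbb R$ and $b\in\mathbb R^3$.*

*Proof.* For each real $\theta$, the quotient $e^{-iG(\theta)}f_2(\theta,\cdot)/f_1(\theta,\cdot)$ is a meromorphic extension of $e^{-iG}$. These extensions coincide; call the common function $\Psi$. It is holomorphic off $\mathcal N_1$, and $1/\Psi$ is holomorphic off $\mathcal N_2$. By Hartogs' theorem, $\Psi$ is holomorphic and zero-free on $\Sigma_1$.

Let $\omega\in S^2$, and let $\zeta=e_1+ie_2$ for an orthonormal basis $e_1,e_2$ of $\omega^\perp$. The complex line $\omega+t\zeta$ lies in $\Sigma_1$. On it, $\Psi$ is a zero-free entire quotient of functions of exponential type. By Hadamard's theorem, $\log\Psi$ is affine in $t$.

The line has zero acceleration, so the spherical Hessian of $G$ vanishes on $(\zeta,\zeta)$. Thus its trace-free part $(\nabla^2G)^\circ$ is zero. Expand $G=\sum G_l$ in spherical harmonics and put $\lambda_l=l(l+1)$. Bochner's formula gives
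$$0=\int|(\nabla^2G)^\circ|^2=\tfrac12\sum_l\lambda_l(\lambda_l-2)\|G_l\|^2.$$
Hence $G_l=0$ for $l\ge2$. ∎

**Lemma 11.** *If $D$ lies in the ball $|x|\le r$ and $kr$ is small, then*
$$f_D=-\operatorname{cap}(D)\,(1+O(kr)),\qquad 0<\operatorname{cap}(D)\le r.$$
*All constants are absolute.*

*Proof.* Scale to $r=1$. Let $\mathcal S_0$ be the Laplace single-layer operator. Give $H^{-1/2}(\partial D)$ the norm $\langle\mathcal S_0\varphi,\varphi\rangle^{1/2}$. The dual norm on $H^{1/2}(\partial D)$ is
$$\|\phi\|_*=\min\{\|\nabla w\|_{L^2(\mathbb R^3)}:w\in\dot H^1,\ w|_{\partial D}=\phi\}.$$
In these norms $\mathcal S_0$ is an isometry. Moreover, $\|1\|_*^2=4\pi\operatorname{cap}(D)\le4\pi$.

Fix a cutoff $\chi$ equal to $1$ on the unit ball, and let $w$ be the minimizer for $\phi=1$. For real $q\in\Sigma$, Hardy's inequality gives
$$\|e_q-1\|_*\le\|\nabla(\chi(e_q-1)w)\|\le Ck\|1\|_*.$$

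The kernel $\kappa(x,y)=\chi(x)\chi(y)(e^{ik|x-y|}-1)/4\pi|x-y|$ satisfies $\|\nabla_x\nabla_y\kappa\|_{L^2(\mathbb R^6)}\le Ck$. Hence $\|\mathcal S-\mathcal S_0\|\le Ck$ in the above norms. A Neumann series now gives, for real $p,q$,
$$B(p,q)=\langle\mathcal S^{-1}e_q,e_p\rangle=\|1\|_*^2\,(1+O(k)).\qquad∎$$

*Proof of Theorem 2.* (b) Translate both obstacles so that they contain $0$. By Lemma 11 and the equality of the moduli, their capacities agree up to a factor $1+O(\varepsilon_0)$. For small $\varepsilon_0$, Lemma 9 applies with $a=-\operatorname{cap}(D_1)$. By (2), the sets $\mathcal N_j$ are empty, so Lemma 10 applies too.

By (1), $f_{D_2}$ is then the far-field pattern of a translate of $D_1$. The full far-field pattern at one frequency determines a sound-soft obstacle [CK, Chapter 5]. So $D_2$ is that translate.

For $C^\infty$ obstacles, Proposition 5 shows that $\operatorname{diam}D_j=\max_{S^2}h_j^+$ is the same for both. This proves the last assertion of (b).

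(a) The function $|f_{D_1}|^2-|f_{D_2}|^2$ is real analytic in $k>0$. If the given set accumulates at a positive number, this function vanishes for all $k$. Otherwise the set accumulates at $0$. In both cases (b) applies. ∎

## 7. Proof of Theorem 1

By Corollary 6, it remains to consider the case where $D_2$ is a translate of $-D_1$. Then $|f_{D_1}|=|f_{-D_1}|$ at $k$.

(a) Here $\nu^\perp$ is a line. So Proposition 7 gives $\nabla^2h_1^-=0$ wherever $\pm\nu$ are regular. By (A), $-D_1$ is a translate of $D_1$.

(b) The function $h_1^-$ is analytic on $\mathbb R^3\setminus\{0\}$ and homogeneous of degree one. By Proposition 7, its Hessian is nowhere definite on $\nu^\perp$. A theorem of Alexandrov ([Al]; see also [GWZ]) states that every such function is linear. Hence the convex body $-D_1$ is a translate of $D_1$.

(c) If $-D_1$ is a translate of $D_1$, take the exceptional set to be empty. Otherwise take the set of $k$ at which $|f_{D_1}|=|f_{-D_1}|$. By Theorem 2(a), it has finitely many points in each bounded interval. ∎

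## 8. Proof of Theorem 3

With $T(k)=VR_0(k)$, the amplitude is
$$f(\theta,\omega;k)=-\frac1{4\pi}\int e^{-ik\theta\cdot x}\,(1+T(k))^{-1}(Ve_{k\omega})\,dx.\tag{15}$$
It is meromorphic in $k\in\mathbb C$, with no poles at real $k\ne0$, and $f(\theta,\omega;-k)=\overline{f(\theta,\omega;k)}$ for real $k$. Thus $|f_1|=|f_2|$ for all $k>0$. For fixed $k$, formula (15) also gives the holomorphic extension and the bound required in Lemma 10.

**Step 1: the set $\mathcal N$ is discrete if $V\ne0$.** Let $\omega\in\mathcal N$ and $q=k\omega$. By Rellich's lemma, $w_q=e_{-q}u_q^s$ is supported in $\overline\Omega$. It satisfies
$$(\Delta+2iq\cdot\nabla)w_q=V(1+w_q).$$
For $w\in H^2(\mathbb R^3)$ supported in $\overline\Omega$, the standard Carleman estimate with linear weight (see [SU]) is
$$\|w\|_{L^2}\le C|\operatorname{Im}q|^{-1}\|(\Delta+2iq\cdot\nabla)w\|_{L^2}.$$
Hence $\|w_q\|_{L^2}\to0$ as $\omega\to\infty$ within $\mathcal N$.

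Suppose that $\mathcal N$ has a component of positive dimension. For each test function $\phi$, the function $\langle w_q,\phi\rangle$ is holomorphic on that component and tends to zero at infinity. The maximum principle gives $w_q=0$ there. Then $V=0$, a contradiction.

**Step 2: two alternatives.** For media, (15) gives $f_j=k^2(a_j+O(k))$, where $a_j=\frac1{4\pi}\int m_j$. Thus $a_2=\pm a_1\ne0$.

For potentials, $f_1=a_1+O(k)$ with a real constant $a_1\ne0$. The meromorphic function $f_2$ is bounded as $k\downarrow0$, so it is holomorphic at $0$. Its value there is real, continuous in $(\theta,\omega)$, and of modulus $|a_1|$. Hence $f_2=a_2+O(k)$ with $a_2=\pm a_1$.

Suppose that $a_2=a_1$. Lemmas 9 and 10 show that, for a small fixed $k$, $f_2$ is the amplitude of a translate of the first scatterer. The amplitude at one energy determines a bounded compactly supported potential in $\mathbb R^3$ [No1]. This proves the theorem in this case.

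Suppose instead that $a_2=-a_1$. Apply Lemma 9 to $f_1$ and $-\bar f_2$. For every small $k>0$ we obtain
$$-\overline{f_2(\theta,\omega;k)}=e^{i(G_k(\theta)-G_k(\omega))}f_1(\theta,\omega;k).\tag{16}$$
We show that this is impossible.

**Step 3: media.** By (15),
$$4\pi f_j(\omega,\omega;k)=k^2\int m_j+k^4\iint\frac{m_j(x)m_j(y)}{4\pi|x-y|}\,dx\,dy+O(k^5).$$
Both $k^4$ coefficients are strictly positive, since they are Coulomb energies of nonzero real functions. By (16) with $\theta=\omega$, they sum to zero. This is a contradiction.

**Step 4: potentials.** Let $F_j$ be the integral operator with kernel $f_j$, and let $S_j=1+2ikF_j$ be the unitary scattering matrix. By (16), $\overline{S_2}$ is unitarily equivalent to $S_1$. So $\det S_1\det S_2=1$ for small $k>0$.

The regularized determinants $d_j(k)=\det_2(1+T_j(k))$ are entire. The kernel of $R_0(k)-R_0(-k)$ is $\frac{ik}{2\pi}\int e^{ik\theta\cdot(x-y)}d\theta$. Together with (15), this gives the classical formula
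$$\det S_j=\det\big[(1+T_j(k))^{-1}(1+T_j(-k))\big]=\frac{d_j(-k)}{d_j(k)}\exp\Big(-\frac{ik}{2\pi}\int V_j\Big).$$
Thus $d=d_1d_2$ satisfies $d(-k)=e^{ick}d(k)$ on $\mathbb C$, for a real constant $c$.

For $\operatorname{Im}k\ge0$, we have $\|T_j(k)\|=O(|k|^{-1})$, and the Hilbert–Schmidt norm of $T_j(k)$ is bounded. So, for large $|k|$ in this half-plane,
$$\log d_j=-\tfrac12\operatorname{tr}T_j^2+O(\|T_j\|),\qquad\operatorname{tr}T_j^2=\int_0^\infty e^{2ikr}\mu_j(r)\,dr,$$
where
$$\mu_j(r)=\frac1{4\pi}\iint V_j(x)V_j(x+r\theta)\,dx\,d\theta.$$
The function $\mu_j$ is continuous and compactly supported. Hence $d\to1$ at infinity in the closed upper half-plane. This forces $c=0$. Then $d$ is even, entire and bounded, so $d\equiv1$.

On the other hand, $\|T_j(i\kappa)\|=O(\kappa^{-2})$ as $\kappa\to+\infty$. The same formulas therefore give
$$\log d(i\kappa)=-\frac1{16\pi\kappa}\int(V_1^2+V_2^2)\,dx+o(\kappa^{-1}).$$
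This is nonzero for large $\kappa$, a contradiction. ∎
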